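\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsfonts, amsthm, url}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\spt}{\mathcal{E}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tow}{\mathrm{tow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Syndetic Sets and Linear Fourier Analysis]{Multiplicatively Syndetic Sets and\\ Linear Fourier Analysis}
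\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Chapman's theorems on partition regularity and multiplicatively syndetic sets. His quantitative results on configurations $\{x,d,x+d,x+2d\}$ were obtained by quadratic Fourier analysis. We reduce them, by one averaging argument, to Roth's theorem for an ordinary set, and we include a compact proof of the bound of Kelley--Meka type that is needed. The estimates improve as well: a multiplicatively $[M]$-syndetic set contains such a configuration below $\exp(M^{O(1)})$, in place of $\exp\exp(O(\log^{2}M))$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{secIntro}

Call a system of equations \emph{partition regular} if, however $\N$ is coloured with finitely many colours, the system has a solution whose entries share a colour and are not all equal. Solutions whose entries are not all equal are called \emph{non-trivial}. The classical examples of Schur and van der Waerden are \emph{dilation invariant}: a multiple of a solution is again a solution.

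Chapman \cite{Chap} showed that, for dilation invariant systems, colourings can be traded for a single kind of large set. He then used this point of view to obtain bounds in Brauer's theorem. The purpose of this paper is to reach his conclusions by simpler means.

\subsection{Syndeticity}

The large sets in question are the following.

\begin{definition}[Multiplicatively syndetic set]
Given a finite non-empty $F\subset\N$, a set $S\subseteq\N$ is \emph{multiplicatively $F$-syndetic} if it meets $a\cdot F$ for all $a\in\N$. It is \emph{multiplicatively syndetic} if this holds for some $F$.
\end{definition}

\begin{theorem}[{Syndetic solubility \cite[Theorem 1.1]{Chap}}]\label{thmPR}
A dilation invariant finite system of equations is partition regular precisely when each multiplicatively syndetic set contains one of its non-trivial solutions.
\end{theorem}

The original proof of this qualitative statement is already elementary. In \S\ref{secPR} we condense it to two paragraphs, without multiplicatively thick sets or the axiom of choice. We claim no new idea there: the argument is that of \cite{Chap}, whose induction on colours comes from Chow, Lindqvist and Prendiville \cite{CLP}. For related treatments see \cite{BR} and \cite[Appendix]{FM}. The difficulty of \cite{Chap} lies in its quantitative theorems, and it is for these that we offer a different proof.

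\subsection{Brauer Configurations}

A \emph{Brauer configuration} is a set $\{x,d,x+d,x+2d\}$ with $x,d\in\N$. For $A\subseteq\N$ write
\begin{equation*}
D(A):=\{d\in\N:\{x,x+d,x+2d\}\subseteq A\text{ for some }x\}.
\end{equation*}
A set meets every multiplicatively $[M]$-syndetic set exactly when it contains a progression $d\cdot[M]$. Our main theorem therefore does not mention syndetic sets at all.

\begin{theorem}[Progressions of common differences]\label{thmMain}
There is an absolute constant $C_{0}$ with the following property. Let $M,N\in\N$, let $0<\delta\leq1$, and let $A\subseteq[N]$ have $|A|\geq\delta N$. If
\begin{equation*}
\log N\geq C_{0}\left(M\log(3/\delta)\right)^{26},
\end{equation*}
then $d\cdot[M]\subseteq D(A)$ for some $d\in\N$.
\end{theorem}

Each quantitative theorem of \cite{Chap} follows in a few lines, in a stronger form. The first is the density result \cite[Theorem 4.1]{Chap}, from which the others are derived there.

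\begin{corollary}[Differences in a syndetic set]\label{corDens}
Let $M\geq2$ and $0<\delta\leq1/2$. Suppose that $A\subseteq[N]$ has $|A|\geq\delta N$, and that $D(A)$ is disjoint from some multiplicatively $[M]$-syndetic set. Then
\begin{equation*}
\log\log N\ll\log M+\log\log(3/\delta)\ll\log(\delta^{-1})\log(M/\delta).
\end{equation*}
\end{corollary}

The right-hand expression is the bound of \cite{Chap}. Next comes \cite[Theorem 1.3]{Chap}.

\begin{corollary}[Brauer configurations in syndetic sets]\label{corSyn}
There are absolute constants $C,c>0$ with the following property. Let $S$ be multiplicatively $F$-syndetic, let $M=\max F$, and let $N\geq3$. If $\log N\geq M^{C}$, then $S\cap[N]$ contains a Brauer configuration. The same conclusion holds if $M\leq\exp(c\sqrt{\log\log N})$.
\end{corollary}

Let $\rB(r)$ be the least $N$ for which each $r$-colouring of $[N]$ has a monochromatic Brauer configuration. Put $\Tow(1):=2$ and $\Tow(k+1):=2^{\Tow(k)}$. The last corollary contains \cite[Theorems 1.4 and 4.2]{Chap}, where the exponent is $O(\log(r+1))$ and the height is $(1+o(1))r$.

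\begin{corollary}[Brauer numbers]\label{corTow}
For an absolute constant $C$ we have $\rB(r+1)\leq2^{\rB(r)^{C}}$ for all $r\in\N$. Hence $\rB(r)\leq\Tow(r+O(1))$.
\end{corollary}

Chapman and Prendiville \cite{CP} and Sanders \cite{SanBoot} have since obtained much better, doubly exponential, bounds for $\rB(r)$ from Gowers' inverse theorem. Those bounds do not yield Corollary \ref{corSyn}, since colouring an $[M]$-syndetic problem in the usual way takes $M$ colours. We know of no earlier proof of the stated forms of \cite[Theorems 1.3 and 4.1]{Chap} other than the original one.

\subsection{Method and Earlier Work}

Progressions with difference in a prescribed set are controlled by the $U^{3}$ norm. Accordingly, the proof in \cite{Chap} quotes the quadratic Koopman--von Neumann theorem and the linearisation of quadratic Bohr sets from Green and Tao \cite{GT09}. These rest on the inverse theorem for the $U^{3}$ norm and on simultaneous recurrence for quadratic phases.

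We avoid this theory by removing the restriction on the difference. For random $x_{1},\dots,x_{M}$, consider the set
\begin{equation*}
Y=\{y:x_{t}+ty\in A\text{ for all }t\in[M]\}.
\end{equation*}
Any three-term progression in $Y$ gives progressions in $A$ with differences $d,2d,\dots,Md$. Such sets were used to find structure in $A-A$ by Hamel, Lyall, Thompson and Walters \cite{HLTW}, following Croot, Ruzsa and Schoen \cite{CRS}. The density of $Y$ is exponentially small in $M$, which a quasi-polynomial bound in Roth's theorem can tolerate. This reduction is carried out in \S\ref{secDiff}.

Such a bound is due to Kelley and Meka \cite{KM}, and a reader content to quote it can stop at the end of \S\ref{secDiff}. So that no difficulty is left inside a citation, we prove what we need in \S\ref{secRoth}. The only outside facts used are Fourier inversion on $\Z/n\Z$ and standard inequalities, including Hoeffding's.

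The ideas of \S\ref{secRoth} are not ours. We follow the Bohr set version of the Kelley--Meka argument given by Bloom and Sisask \cite{BS1,BS2}, and credit the individual steps as they arise. The section is short mainly because the exponent does not matter to us. One large parameter makes all error terms negligible, a single comparison of Fourier coefficients does the work of H\"older lifting and unbalancing, and sifting needs only one set.

\subsection*{Notation}

We put $[N]:=\{1,\dots,N\}$ and $a\cdot F:=\{at:t\in F\}$. Constants implied by $\ll$ and $O(\cdot)$ are absolute. The symbols $\E_{y\in Y}$ and $\Prob_{y\in Y}$ refer to the uniform distribution on $Y$.

\section{Syndetic Solubility and Partition Regularity}\label{secPR}

Let $\cP$ be a family of finite non-empty subsets of $\N$ that is closed under multiplication by positive integers. Call a colouring \emph{free} if no member of $\cP$ is monochromatic. We show that $\N$ has no free finite colouring exactly when each multiplicatively syndetic set contains a member of $\cP$. Theorem \ref{thmPR} is the case in which $\cP$ consists of the sets of entries of non-trivial solutions.

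\begin{proof}[Proof of Theorem \ref{thmPR}]
Suppose that $S$ is multiplicatively $F$-syndetic and contains no member of $\cP$. Colour each $a\in\N$ by the least $t\in F$ with $at\in S$. If $P\in\cP$ had colour $t$ throughout, then $S$ would contain $t\cdot P\in\cP$. So this colouring is free.

Conversely, let $\chi$ be a free colouring of $\N$ with the least possible number $r$ of colours. Some interval $[M]$ has no free colouring with fewer than $r$ colours. Otherwise we could give $1,2,3,\dots$ in turn the least colour in $[r-1]$ for which the choices made so far extend to free $(r-1)$-colourings of arbitrarily long intervals, and this would contradict minimality. For every $a\in\N$ the colouring $t\mapsto\chi(at)$ of $[M]$ is free, so it uses all $r$ colours. Thus each colour class of $\chi$ is multiplicatively $[M]$-syndetic, and it contains no member of $\cP$.
\end{proof}

\begin{remark}
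The consistency theorem \cite[Corollary 1.2]{Chap} follows. Given partition regular families $\cP_{1},\dots,\cP_{s}$, apply the equivalence to each of them, and then to the family of unions $P_{1}\cup\dots\cup P_{s}$ with $P_{i}\in\cP_{i}$.
\end{remark}

\section{Common Differences in Dense Sets}\label{secDiff}

Call a subset of $\Z/n\Z$ \emph{progression-free} if it contains no set $\{y,y+e,y+2e\}$ with $e\neq0$. The following weak form of the Kelley--Meka theorem is proved in \S\ref{secRoth}.

\begin{theorem}[Quasi-polynomial Roth theorem]\label{thmRoth}
Let $n\geq3$ be odd and $0<\beta\leq1$. If $\Z/n\Z$ has a progression-free subset of size at least $\beta n$, then $\log n\ll\log^{26}(3/\beta)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmMain} given Theorem \ref{thmRoth}]
Let $n=2N+1$ and regard $A$ as a subset of $\Z/n\Z$. Choose $x_{1},\dots,x_{M}\in\Z/n\Z$ uniformly and independently, and put
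\begin{equation*}
Y:=\{y\in\Z/n\Z:x_{t}+ty\in A\text{ for all }t\in[M]\}.
\end{equation*}
Each $y$ lies in $Y$ with probability $(|A|/n)^{M}\geq(\delta/3)^{M}$, so we may fix the $x_{t}$ so that $|Y|\geq(\delta/3)^{M}n$. If $C_{0}$ is large enough, Theorem \ref{thmRoth} gives $\{y,y+e,y+2e\}\subseteq Y$ with $e\neq0$.

For each $t\in[M]$, the residues $x_{t}+t(y+je)$ with $j=0,1,2$ are represented by integers $a_{0},a_{1},a_{2}\in A$. The integer $a_{0}-2a_{1}+a_{2}$ is a multiple of $n$ of absolute value less than $n$, so it vanishes. Hence $A$ contains a three-term progression with a difference $d_{t}\equiv te\pmod n$, and $|d_{t}|<N/2$. For the same reason $d_{t+1}-d_{t}-d_{1}$ vanishes for $t<M$. Thus $d_{t}=td_{1}$ with $d_{1}\neq0$, and we take $d=|d_{1}|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corDens}]
The syndetic set meets every $d\cdot[M]$, so $D(A)$ contains none of these progressions. Hence $\log N<C_{0}(M\log(3/\delta))^{26}$, and taking logarithms gives the first bound. The second holds because $\log(\delta^{-1})\geq\log2$.
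\end{proof}

\begin{proof}[Proof of Corollary \ref{corSyn}]
If $M=1$, then $S=\N$ and we take $x=d=1$. Let $M\geq2$ and $\log N\geq M^{C}$, and put $A=S\cap[N]$. Each $a\leq N/M$ has a multiple $at\in A$ with $t\in F$, and an element of $A$ arises in this way from at most $M$ values of $a$. So $|A|\geq\lfloor N/M\rfloor/M\geq N/(2M^{2})$.

If $C$ is large enough, Theorem \ref{thmMain} gives $d\cdot[M]\subseteq D(A)\subseteq[N]$. Some element of $d\cdot[M]$ lies in $S$, and hence in $A\cap D(A)$. This is the required configuration.

Finally, take $c^{2}=(\log2)/C$. Then $2\leq M\leq\exp(c\sqrt{\log\log N})$ implies $\log\log N\geq c^{-2}\log^{2}M\geq C\log M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corTow}]
We have $\rB(1)=3$. Suppose that $M=\rB(r)$ is finite, and note that $M\geq r+1$. Let $N=2^{M^{C}}$ for a large integer constant $C$, and colour $[N]$ with $r+1$ colours. The largest class $A$ has density at least $1/M$, so Theorem \ref{thmMain} gives $d\cdot[M]\subseteq D(A)\subseteq[N]$. If $d\cdot[M]$ meets $A$, then $A$ contains a Brauer configuration. If not, then $d\cdot[M]$ receives at most $r$ colours, and it contains a monochromatic configuration by the definition of $M$. This proves the recursion.

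The numbers $b_{r}:=2C\,\rB(r)^{C}$ now satisfy $b_{r+1}\leq2C\cdot2^{b_{r}/2}\leq2^{b_{r}}$. Hence $\rB(r)\leq b_{r}\leq\Tow(r+O(1))$.
\end{proof}

\section{A Linear Density Increment Strategy}\label{secRoth}

It remains to prove Theorem \ref{thmRoth}. Let $G=\Z/n\Z$ with $n\geq3$ odd. Throughout, $L$ is an even integer exceeding a sufficiently large absolute constant, and $o(1)$ denotes a quantity that tends to zero as $L\to\infty$, uniformly in everything else. We put
\begin{equation*}
\eta:=\exp(-L^{11}),\qquad\kappa:=\eta/(6\log n).
\end{equation*}
For a non-empty $Y\subseteq G$ and a character $\gamma$ of $G$, write $\widehat{Y}(\gamma):=\E_{y\in Y}\gamma(y)$.

\subsection{Bohr Sets}

For a set $\Gamma$ of characters and $\rho>0$, let
\begin{equation*}
\cB(\Gamma,\rho):=\{x\in G:|\gamma(x)-1|\leq\rho\text{ for all }\gamma\in\Gamma\}.
\end{equation*}
These sets are symmetric, and $\cB(\Gamma,\rho)+\cB(\Gamma,\rho')\subseteq\cB(\Gamma,\rho+\rho')$. If $\rho\leq1$, then
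\begin{equation}\label{eqnSize}
|\cB(\Gamma,\rho)|\geq(\rho/8)^{|\Gamma|}n.
\end{equation}
To see this, cut the circle into at most $8/\rho$ arcs of length at most $\rho$, and sort the $x\in G$ by the arcs containing the values $\gamma(x)$. Differences of elements of the largest class lie in $\cB(\Gamma,\rho)$.

We say that a non-empty set $P$ \emph{absorbs} a set $W\ni0$ if $|P+W|\leq(1+\eta)|P|$. In that case, for $w\in W$, each of $P$ and $P+w$ has at most $\eta|P|$ elements outside the other. So for any $h:G\to[0,1]$ and any character $\gamma$,
\begin{equation}\label{eqnAbs}
|\E_{z\in P}h(z+w)-\E_{z\in P}h(z)|\leq\eta,\qquad|\gamma(w)-1|\,|\widehat{P}(\gamma)|\leq2\eta.
\end{equation}
A crude form of Bourgain's regularity \cite{Bou} is enough for us.

\begin{lemma}[Regular radii]\label{lemReg}
For any $\Gamma$ and $\rho$ there is $\sigma\in[\rho/2,\rho]$ such that $\cB(\Gamma,\sigma)$ absorbs $\cB(\Gamma,\kappa\rho)$.
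\end{lemma}
\begin{proof}
Let $J=\lceil2\eta^{-1}\log n\rceil$, so that $J\kappa\leq1/2$ and $(1+\eta)^{J}\geq n$. The sets $\cB(\Gamma,\rho/2+j\kappa\rho)$ with $0\leq j\leq J$ have sizes between $1$ and $n$. So one of the $J$ ratios of consecutive sizes is at most $1+\eta$.
\end{proof}

We measure density in a way that passes to subsets. A closely related hereditary density is used by Sanders \cite{SanRado}.

\begin{definition}[Density along a set]
We say that $A\subseteq G$ is \emph{$\alpha$-dense along} $B\subseteq G$ if there is a random element $x$ of $G$, with any distribution, such that $\Prob(x+b\in A)\geq\alpha$ for every $b\in B$.
\end{definition}

\begin{theorem}[Density increment]\label{thmInc}
Let $A\subseteq G$ be progression-free and $\alpha$-dense along $\cB(\Gamma,\rho)$, where $\alpha\geq3e^{-L}$, $\rho\leq1$ and $|\cB(\Gamma,\rho/2)|\geq\eta^{-1}$. Then $A$ is $\frac{11}{10}\alpha$-dense along $\cB(\Gamma^{*},\kappa^{5}\rho)$ for some $\Gamma^{*}$ with $|\Gamma^{*}|\leq|\Gamma|+L^{11}$.
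\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmRoth} given Theorem \ref{thmInc}]
Choose $L$ with $\log(3/\beta)\leq L\ll\log(3/\beta)$. Taking $x$ uniform shows that the given set is $\beta$-dense along $G=\cB(\emptyset,1)$. Apply Theorem \ref{thmInc} for as long as possible. Probabilities are at most $1$, so there are at most $11L$ applications. We finish with
\begin{equation*}
|\Gamma|\leq11L^{12},\qquad\rho\geq\kappa^{55L},\qquad|\cB(\Gamma,\rho/2)|<\eta^{-1}.
\end{equation*}
By \eqref{eqnSize}, $n\leq\eta^{-1}(16/\rho)^{|\Gamma|}$. Therefore
\begin{equation*}
\log n\ll L^{13}(L^{11}+\log\log n)\leq L^{24}+L^{13}\sqrt{\log n},
\end{equation*}
and so $\log n\ll L^{26}$.
\end{proof}

\subsection{Almost-Periods and Their Spectrum}

The increment needs two lemmas. The first is a case of the almost-periodicity of Croot and Sisask \cite{CS}, proved by sampling as in \cite{BRTW}. We use Hoeffding's inequality \cite{Hoe}: the mean of $m$ independent copies of a $[0,1]$-valued random variable differs from its expectation by more than $\eps$ with probability at most $2\exp(-2m\eps^{2})$.

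\begin{lemma}[Almost-periods]\label{lemCS}
Suppose that $U$ absorbs $W$, that $V\subseteq W$ is symmetric and non-empty, and that $X\subseteq U$ has $|X|\geq\exp(-L^{3})|U|$. Let $\Omega\subseteq G$ and put
\begin{equation*}
\Phi(z):=\Prob_{x,x'\in X}(x-x'+z\in\Omega).
\end{equation*}
Then there is $T\subseteq V$ with $|T|\geq\exp(-2L^{10})|V|$ such that
\begin{equation*}
|\Phi(z+t)-\Phi(z+t')|\leq4L^{-2}
\end{equation*}
whenever $t,t'\in T$ and $z+t,z+t'\in W$.
\end{lemma}
\begin{proof}
Let $m=L^{7}$. For $\va\in G^{m}$ put
\begin{equation*}
H(y):=\E_{x'\in X}1_{\Omega}(y-x'),\qquad H_{\va}(y):=\E_{i\in[m]}1_{\Omega}(y-a_{i}).
\end{equation*}
For uniform $\va\in X^{m}$, Hoeffding's inequality shows that the expected number of $y\in U+W$ with $|H_{\va}(y)-H(y)|>L^{-2}$ is at most
\begin{equation*}
4\exp(-2L^{3})|U|\leq\tfrac{1}{2}L^{-2}|X|.
\end{equation*}
So at least half of all $\va\in X^{m}$ have at most $L^{-2}|X|$ such $y$. Call these tuples \emph{good}. Since $\Phi(z)=\E_{x\in X}H(x+z)$, a good $\va$ satisfies
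\begin{equation}\label{eqnGood}
|\Phi(z)-\E_{x\in X}H_{\va}(x+z)|\leq2L^{-2}\qquad(z\in W).
\end{equation}

If $\va$ is good and $t\in V$, then $\va-(t,\dots,t)$ lies in $(U+W)^{m}$, a set of size at most $(2|U|)^{m}$. Hence for some $\vb$ the set $T:=\{t\in V:\vb+(t,\dots,t)\text{ is good}\}$ has
\begin{equation*}
|T|\geq\tfrac{1}{2}\left(|X|/2|U|\right)^{m}|V|\geq\exp(-2L^{10})|V|.
\end{equation*}
Let $t\in T$ and $z+t\in W$. As $H_{\vb+(t,\dots,t)}(y+t)=H_{\vb}(y)$, the bound \eqref{eqnGood} puts $\Phi(z+t)$ within $2L^{-2}$ of $\E_{x\in X}H_{\vb}(x+z)$. This last quantity does not depend on $t$.
\end{proof}

The second lemma is a local form, going back to Sanders \cite{SanOther}, of Chang's theorem \cite{Chang}. The proof is the usual one with a Riesz product.

\begin{lemma}[The large spectrum]\label{lemChang}
Suppose that $V$ absorbs $W$ and that $T\subseteq V$ has $|T|\geq\exp(-2L^{10})|V|$. Let $\Delta:=\{\gamma:|\widehat{T}(\gamma)|\geq1/2\}$. Then there is a set $\Lambda$ of at most $L^{11}$ characters such that $|\gamma(b)-1|\leq1/L$ for all $\gamma\in\Delta$ and $b\in W\cap\cB(\Lambda,\eta)$.
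\end{lemma}
\begin{proof}
Let $\lambda=2^{-L^{11}}$. Call a sequence $\gamma_{1},\dots,\gamma_{\ell}\in\Delta$ \emph{dissociated} if $|\widehat{V}(\gamma_{1}^{\eps_{1}}\cdots\gamma_{\ell}^{\eps_{\ell}})|\leq\lambda$ for all non-zero $(\eps_{j})\in\{-1,0,1\}^{\ell}$.

Suppose that such a sequence has length $\ell=L^{11}$. Choose $|\omega_{j}|=1$ with $\omega_{j}\widehat{T}(\gamma_{j})\geq1/2$, and put $R:=\prod_{j}(1+\frac{1}{4}\Re(\omega_{j}\gamma_{j}))>0$. Expanding the product gives $\E_{v\in V}R(v)\leq1+\lambda(5/4)^{\ell}\leq2$. Since $\log(1+s)\geq s-1/16$ for $|s|\leq1/4$, we also have $\E_{t\in T}\log R(t)\geq\ell/16$. By Jensen's inequality,
\begin{equation*}
\exp(L^{11}/16)\leq\E_{t\in T}R(t)\leq2|V|/|T|\leq2\exp(2L^{10}),
\end{equation*}
which is false for large $L$.

So there is a maximal dissociated sequence $\gamma_{1},\dots,\gamma_{\ell}$, and $\ell<L^{11}$. Let $\Lambda$ be the set of its terms. For $\gamma\in\Delta$, maximality gives a character $\psi=\gamma^{\pm1}\gamma_{1}^{\eps_{1}}\cdots\gamma_{\ell}^{\eps_{\ell}}$ with $|\widehat{V}(\psi)|>\lambda$. If $b\in W\cap\cB(\Lambda,\eta)$, then \eqref{eqnAbs} yields
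\begin{equation*}
|\gamma(b)-1|\leq|\psi(b)-1|+\ell\eta\leq2\eta/\lambda+L^{11}\eta\leq1/L.\qedhere
\end{equation*}
\end{proof}

\subsection{Obtaining the Increment}

In the proof below, Step 1 is Bourgain's narrowing \cite{Bou}. Step 2 is a local version of a remark in \cite[\S1]{BS1}. Step 3 is the sifting of Kelley and Meka \cite{KM}, and Step 4 uses the form of bootstrapping found in \cite{BS2}.

\begin{proof}[Proof of Theorem \ref{thmInc}]
As $n$ is odd, we may form the set $\Gamma'$ of characters $x\mapsto\gamma(x/2)$ with $\gamma\in\Gamma$. For every $\sigma$ we have $\cB(\Gamma',\sigma)=2\cdot\cB(\Gamma,\sigma)\subseteq\cB(\Gamma,2\sigma)$. Lemma \ref{lemReg} supplies Bohr sets
\begin{align*}
P&\subseteq\cB(\Gamma,\rho)&&\text{absorbing }\cB(\Gamma,\kappa\rho),\text{ with }|P|\geq\eta^{-1},\\
U&\subseteq\cB(\Gamma',\kappa^{2}\rho)&&\text{absorbing }\cB(\Gamma',\kappa^{3}\rho),\\
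V&\subseteq\cB(\Gamma',\kappa^{4}\rho)&&\text{absorbing }\cB(\Gamma',\kappa^{5}\rho).
\end{align*}
Let $w$ be the difference of two independent uniform elements of $U$. The set $U$, and all values of $w$ and $w/2$, lie in $\cB(\Gamma,\kappa\rho)$.

\medskip\noindent\emph{Step 1: a good translate.}
Averaging over the random element in the definition of density, we find an $x$ with $\Prob_{z\in P}(x+z\in A)+\Prob(x+w/2\in A)\geq2\alpha$. After translating $A$ we may take $x=0$. Put
\begin{equation*}
\alpha_{1}:=\Prob_{z\in P}(z\in A),\qquad\alpha_{2}:=\Prob(w/2\in A).
\end{equation*}
If $b\in\cB(\Gamma,\kappa^{5}\rho)$, then $2b\in\cB(\Gamma',\kappa^{3}\rho)$. Applying \eqref{eqnAbs} to $P$ and to $U$ gives $\Prob_{z\in P}(z+b\in A)\geq\alpha_{1}-\eta$ and $\Prob(w/2+b\in A)\geq\alpha_{2}-\eta$. So if either $\alpha_{i}$ is at least $\frac{6}{5}\alpha$, we are done with $\Gamma^{*}=\Gamma$. We may therefore assume that
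\begin{equation*}
\alpha_{1},\alpha_{2}\geq\tfrac{4}{5}\alpha\geq2e^{-L}.
\end{equation*}

\medskip\noindent\emph{Step 2: a large moment.}
For real functions on $G$ write $h^{-}(x):=h(-x)$ and
\begin{equation*}
h_{1}*h_{2}(x):=\frac{1}{|P|}\sum_{z\in G}h_{1}(z)h_{2}(x-z).
\end{equation*}
Let $A':=A\cap P$, $f:=\alpha_{1}^{-1}1_{A'}$, $\phi:=f-1_{P}$ and $g:=f*f^{-}$. Thus
\begin{equation}\label{eqnG}
g(x)=\alpha_{1}^{-1}\,\Prob_{a\in A'}(a+x\in A').
\end{equation}
Each $h\in\{f,f^{-},1_{P}\}$ is supported on $P$, has sum $|P|$, and takes values in $[0,e^{L}]$. As $|P\setminus(P+w)|\leq\eta|P|$, it follows that $h*1_{P}(w)=1+o(1)$ for every value of $w$. Consequently
\begin{equation*}
1-\phi*\phi(w)=2-f*f(w)+o(1),\qquad1+\phi*\phi^{-}(w)=g(w)+o(1).
\end{equation*}
Suppose that $w/2\in A$, an event of probability $\alpha_{2}$. Since $A$ is progression-free, the equation $a+a'=w$ has only one solution in $A$. So in this event $f*f(w)\leq e^{2L}/|P|=o(1)$.

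If $\phi*\phi=\sum_{\gamma}\theta_{\gamma}\gamma$ is the Fourier expansion, then $\phi*\phi^{-}=\sum_{\gamma}|\theta_{\gamma}|\gamma$. Moreover $\E\gamma(w)=|\widehat{U}(\gamma)|^{2}\geq0$ for every character $\gamma$. Let $p=L^{2}$, which is even. Expanding the $p$th powers and comparing them term by term, we obtain
\begin{equation*}
\E\left(1+\phi*\phi^{-}(w)\right)^{p}\geq\E\left(1-\phi*\phi(w)\right)^{p}\geq\alpha_{2}(2-o(1))^{p}.
\end{equation*}
Now $\alpha_{2}^{1/p}\geq e^{-1/L}$, so Minkowski's inequality gives
\begin{equation}\label{eqnMoment}
\E\,g(w)^{p}\geq(2-o(1))^{p}.
\end{equation}

\medskip\noindent\emph{Step 3: sifting.}
Let $\Omega:=\{x\in G:g(x)<3/2\}$. For $\vs\in(P+U)^{p}$ put
\begin{equation*}
X_{\vs}:=\{u\in U:s_{i}+u\in A'\text{ for all }i\in[p]\}.
\end{equation*}
Given $u,u'\in U$, exactly $\alpha_{1}^{2}|P|g(u-u')$ elements $s$ satisfy $s+u,s+u'\in A'$, and they all lie in $P+U$. Hence
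\begin{equation*}
\sum_{\vs}\sum_{u,u'\in X_{\vs}}\left(1-L1_{\Omega}(u-u')\right)=(\alpha_{1}^{2}|P|)^{p}|U|^{2}\,\E\left[g(w)^{p}(1-L1_{\Omega}(w))\right].
\end{equation*}
By \eqref{eqnMoment}, the last expectation is at least $(2-o(1))^{p}-L(3/2)^{p}\geq1$. There are at most $(2|P|)^{p}$ tuples $\vs$, so for one of the sets $X=X_{\vs}$ the inner sum is at least $(\alpha_{1}^{2}/2)^{p}|U|^{2}\geq\exp(-2L^{3})|U|^{2}$. Therefore, with $\Phi$ as in Lemma \ref{lemCS},
\begin{equation*}
|X|\geq\exp(-L^{3})|U|\qquad\text{and}\qquad\Phi(0)\leq1/L.
\end{equation*}

\medskip\noindent\emph{Step 4: smoothing.}
Apply Lemma \ref{lemCS} with $W=\cB(\Gamma',\kappa^{3}\rho)$ to obtain $T\subseteq V$. Choose $x,x'\in X$ and $t_{1},t_{1}',\dots,t_{L},t_{L}'\in T$ uniformly and independently, and put
\begin{equation*}
z_{j}:=\sum_{i\leq j}(t_{i}-t_{i}'),\qquad y:=x-x'+z_{L}.
\end{equation*}
Every $z_{j}$ lies in $W$, since $2L\kappa\leq1$. The lemma with $z=z_{j-1}-t_{j}'$ gives $\Phi(z_{j})\leq\Phi(z_{j-1})+4L^{-2}$. So $\Phi(z_{L})\leq5/L$ always, and hence $\Prob(y\in\Omega)\leq5/L$. As $g\geq0$, we deduce that $\E\,g(y)\geq3/2-o(1)$.

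Now apply Lemma \ref{lemChang} to $T\subseteq V$ and the absorbed set $\cB(\Gamma',\kappa^{5}\rho)$, obtaining $\Delta$ and $\Lambda$. Let $\Gamma^{*}:=\Gamma'\cup\Lambda$ and take any $b\in\cB(\Gamma^{*},\kappa^{5}\rho)$. Since $\kappa^{5}\rho\leq\eta$, we have $\Re\gamma(b)\geq1-1/L$ for all $\gamma\in\Delta$.

The function $g=f*f^{-}$ has an expansion $\sum_{\gamma}c_{\gamma}\gamma$ with $c_{\gamma}\geq0$ and $\sum_{\gamma}c_{\gamma}=g(0)\leq e^{L}$. Therefore
\begin{equation*}
\E\,g(y+b)=\sum_{\gamma}c_{\gamma}|\widehat{X}(\gamma)|^{2}|\widehat{T}(\gamma)|^{2L}\,\Re\gamma(b).
\end{equation*}
The weights multiplying $\Re\gamma(b)$ are non-negative, and their sum is $\E\,g(y)$. Those with $\gamma\notin\Delta$ have total at most $e^{L}4^{-L}=o(1)$. It follows that
\begin{equation*}
\E\,g(y+b)\geq(1-1/L)\,\E\,g(y)-o(1)\geq3/2-o(1).
\end{equation*}
Finally, let $a$ be uniform in $A'$ and independent of $y$. By \eqref{eqnG},
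\begin{equation*}
\Prob(a+y+b\in A)\geq\alpha_{1}\,\E\,g(y+b)\geq\left(\tfrac{6}{5}-o(1)\right)\alpha\geq\tfrac{11}{10}\alpha.
\end{equation*}
The distribution of $a+y$ does not depend on $b$, so $A$ is $\frac{11}{10}\alpha$-dense along $\cB(\Gamma^{*},\kappa^{5}\rho)$.
\end{proof}

\end{document}
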